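\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{parameter}{Parameter Rule}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\cl}{\operatorname{cl}}

\title{Almost-Sure Convergence and Optimal Complexity of a\\ Single-Loop Stochastic Interior-Point Algorithm}
\author{Claude}
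\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-loop interior-point algorithm is presented and analyzed for minimizing a smooth objective, accessed only through stochastic gradients, subject to smooth deterministic constraints. All functions may be nonconvex. Each iteration draws one sample and takes a step given in closed form. The noise needs only a bounded $p$th moment for some $p\in(1,2]$. For problems with affine equality and nonlinear inequality constraints, it is shown without any constraint qualification that, almost surely, the projected gradient of the barrier function vanishes along a subsequence and every limit point is a Fritz John point. For bounded iterates whose limit points satisfy the Mangasarian--Fromovitz condition, the entire sequence of projected gradients vanishes. An $\eps$-approximate Fritz John point, or KKT point under a constraint qualification, is found with $O(\eps^{-(3p-2)/(p-1)})$ samples. This order is optimal even without constraints. The guarantees that use a constraint qualification extend to nonlinear equality constraints and infeasible starting points. These results strengthen the main theorem of Curtis, Jiang, and Wang, which requires bounded noise and a nonstandard assumption on the search directions, and which bounds only a limit inferior.
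\end{abstract}

\section{Introduction}\label{sec.intro}

Interior-point methods are among the standard tools for solving nonlinearly constrained optimization problems when derivatives can be computed exactly. Their theory is far less complete when the constraints can be evaluated but the objective is available only through noisy gradients. In that setting one would like a method that resembles the stochastic-gradient method: it should use one sample per iteration, no objective values, and no inner loop.

Curtis, Kungurtsev, Robinson, and Wang \cite{CKRW} gave such a method for bound constraints. Curtis, Jiang, and Wang \cite{CJW} extended it to affine equality and nonlinear inequality constraints. Let $\phi(\cdot,\mu)$ be the objective augmented with a logarithmic barrier, and let $P$ be the projection onto the null space of the equality constraints. The main theorem of \cite[\S4.2]{CJW} states that
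\begin{equation}\label{eq.old}
  \liminf_{k\to\infty}\|P\nabla_x\phi(x_k,\mu_k)\|=0\quad\text{almost surely}.
\end{equation}
It adds that a limit point is a Karush--Kuhn--Tucker (KKT) point if it satisfies the linear independence constraint qualification (LICQ) and is approached along a subsequence on which this gradient vanishes.

Three obstacles limit that theorem. First, the steps must not be cut off too severely by the boundary. For this reason \cite{CJW} assumes that every computed direction is one of sufficient descent and also points sufficiently away from every nearly active constraint. Its authors note that this can fail for degenerate constraints and that they have no straightforward way to enforce it. Second, the truncation of a step depends on the sample and so introduces bias, which is controlled by assuming that the noise is bounded. Third, the Lipschitz constant of the barrier gradient grows without bound as $\mu_k\to0$. As observed in \cite{CKRW}, this defeats the usual argument for passing from a limit inferior to a limit. In this paper we overcome all three obstacles.

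\subsection{Contributions and Limitations}

We analyze a new single-loop method (Algorithm~\ref{alg}) under smoothness and boundedness conditions of the kind used in \cite{CJW}. The gradient estimates are unbiased with a bounded $p$th moment, $p\in(1,2]$, so their variance may be infinite. Our main result, Theorem~\ref{th.main}, gives the following.
\begin{enumerate}
\item For the problem class of \cite{CJW}, \eqref{eq.old} holds with no assumption on the directions and no constraint qualification. Moreover, almost surely, \emph{every} limit point is approached along a subsequence on which the gradient vanishes. Hence every limit point is a Fritz John point, and is a KKT point if it satisfies the Mangasarian--Fromovitz constraint qualification (MFCQ).
\item Under a regularity condition, the limit inferior in \eqref{eq.old} becomes a limit. The condition holds if the iterates are bounded and their limit points satisfy the MFCQ. It is also implied by the boundary condition that \cite{CJW} imposes on directions; see \S\ref{sec.discussion}.
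\item The method finds a strictly feasible $\eps$-approximate Fritz John point, again with no constraint qualification, using $O(\eps^{-(3p-2)/(p-1)})$ samples. Under regularity it finds an $\eps$-approximate KKT point with the same order of samples. If the sampled gradients are Lipschitz in $p$th mean, the bound improves to $O(\eps^{-(2p-1)/(p-1)})$. For $p=2$ these bounds are $O(\eps^{-4})$ and $O(\eps^{-3})$. They contain no factor $\log(1/\eps)$, and the exponents equal those in the lower bounds for unconstrained problems \cite{Arjevani,Fradin,Zhang}.
\item The guarantees under regularity hold with nonlinear equality constraints and from infeasible starting points. This gives a single-loop infeasible method of the kind asked for in the conclusion of \cite{CJW}.
\end{enumerate}

Let us compare with other work. Among stochastic interior-point methods, that of Fang, Kim, Na, Demmel, and Lavaei \cite{Fang} allows general constraints and infeasible iterates. It has nested loops and needs increasingly accurate estimates of objective values and gradients, and its guarantee concerns the iterations in which the barrier parameter is reduced. The method of Curtis, Khatti, and Robinson \cite{CKR} solves a sequence of sampled problems of growing size. He and Deng \cite{HeDeng} obtain complexity bounds for convex conic constraints.

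Outside the interior-point class, almost-sure convergence of the whole sequence of KKT residuals is known for sequential quadratic optimization under constraint qualifications. Gao, Ng, Mahoney, and Na \cite{Gao} treat equality and bound constraints. Wang, Fang, and Na \cite{WFN} allow bounded $p$th moments, for equality constraints with uniformly full-rank Jacobians. See also \cite{Choudhary}, which treats expectation constraints using a Sard-type condition. For $p=2$ and under regularity conditions, the exponents $4$ and $3$ have been attained, at least up to logarithmic factors, by penalty methods \cite{LMX} (see also \cite{AW}) and by feasible methods that solve a convex subproblem in each iteration \cite{BDL,Idrees}. Complexity bounds for Fritz John points without a constraint qualification are given by Hinder and Ye \cite{HY} for barrier methods with exact derivatives, and by Jia and Grimmer \cite{JG} for a nested-loop subgradient method. We are not aware of an earlier stochastic interior-point method for nonconvex constraints with any of guarantees 1--3. Nor are we aware of a method of any type with guarantee 3 for such constraints when $p<2$.

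Several of our ingredients are borrowed. The combined penalty and barrier function is that of Fiacco and McCormick \cite{FM}, and its shifted form follows \cite{CKRW,CJW}. Normalized steps with clipped momentum are due to Cutkosky and Mehta \cite{CM20,CM21}, and the variance-reduced estimator follows \cite{CO,LZZ}. Step sizes that shrink near the boundary appear in \cite{HY,Usmanova}, and our scaled residual is a variant of the one in \cite{HY}. Lemmas~\ref{lem.subsequence} and~\ref{lem.limit} adapt a classical crossing argument \cite{BT}. Two ideas appear to be new. One is to increase the reciprocal of the barrier parameter by the length of each step, which removes the need for a constraint qualification. The other is a one-sided bound on the growth of the barrier gradient that does not deteriorate as $\mu_k\to0$ (Lemma~\ref{lem.growth}).

Our results have limitations. They concern Algorithm~\ref{alg}, not the algorithm of \cite{CJW}. In particular, we use no scaling matrices, and our barrier parameters depend on the constraint values observed during the run. The method requires a valid exponent $p$ and a Lipschitz constant for the inequality constraints. Optimality refers only to the dependence on $\eps$. With nonlinear equality constraints, we prove convergence to KKT points only under regularity. We report no numerical experiments.

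\subsection{Notation}

We write $\N:=\{1,2,\dots\}$ and $[m]:=\{1,\dots,m\}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the spectral norm of a matrix, and $\circ$ denotes the componentwise product. For a vector-valued function $c$, the columns of $\nabla c$ are the gradients of its components. The closure of a set $\Xcal$ is $\cl\Xcal$, and $[x,x']$ is the line segment from $x$ to $x'$.

\subsection{Outline}

The problem and its stationarity conditions are stated in \S\ref{sec.problem}, and the algorithm in \S\ref{sec.algorithm}. In \S\ref{sec.analysis} we analyze it, first for a deterministic sequence of gradient errors and then for stochastic gradients. The regularity condition is discussed in \S\ref{sec.discussion}, and \S\ref{sec.conclusion} concludes.

\section{Problem Formulation and Preliminaries}\label{sec.problem}

We consider
\begin{equation}\label{prob}
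  \min_{x\in\R^n}\ f(x)\quad\text{subject to}\quad Ax=b,\quad h(x)=0,\quad c(x)\le0,
\end{equation}
where $A$ has full row rank, $h$ is vector valued, and $c$ has $m$ components. Any of the three groups of constraints may be absent. The problem of \cite{CJW} is the case in which $h$ is absent. Let $P:=I-A^T(AA^T)^{-1}A$ and
\[
  \Dcal_{<0}:=\{x: Ax=b,\ c(x)<0\},\qquad \Dcal_{\le0}:=\{x: Ax=b,\ c(x)\le0\}.
\]
The algorithm starts from a point $x_1\in\Dcal_{<0}$, which need not satisfy $h(x_1)=0$. Inequalities that are violated at the start can be moved into $h$; see \S\ref{sec.discussion}.

\begin{assumption}\label{ass.main}
An open convex set $\Xcal$ contains $x_1\in\Dcal_{<0}$ and all segments $[x_k,x_{k+1}]$ generated in any run of Algorithm~\ref{alg}. The functions $f$, $h$, and $c$ are continuously differentiable on an open set containing $\cl\Xcal$. There exist $f_{\inf}\in\R$, $\kappa\ge1$, and $L_c\ge1$ such that, over $\Xcal$ and for all $i\in[m]$,
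\[
  f\ge f_{\inf},\qquad \max\{\|\nabla f\|,\|h\|,\|\nabla h\|,|c_i|\}\le\kappa,\qquad \|\nabla c_i\|\le L_c,
\]
and $\nabla f$, $\nabla h$, and $\nabla c_i$ are Lipschitz with constant $\kappa$.
\end{assumption}

Of these constants, the algorithm uses only $L_c$. The assumption holds, for example, if the functions are twice continuously differentiable on $\R^n$ and $\Dcal_{\le0}$ is bounded. Indeed, our steps have length less than one, so $\Xcal$ can be any open ball containing all points within distance one of $\Dcal_{\le0}$.

For $x\in\Xcal\cap\Dcal_{<0}$ and $\mu>0$, define
\[
  \phi(x,\mu):=f(x)+\frac{\|h(x)\|^2}{2\mu}-\mu\sum_{i\in[m]}\log(-c_i(x)),
\]
the multiplier estimates $w(x,\mu):=h(x)/\mu$ and $z_i(x,\mu):=-\mu/c_i(x)>0$, and the residual
\begin{equation}\label{eq.r}
  r(x,\mu):=P\nabla_x\phi(x,\mu)=P\big(\nabla f(x)+\nabla h(x)w(x,\mu)+\nabla c(x)z(x,\mu)\big).
\end{equation}
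Thus $r$ is the gradient of the Lagrangian, with the least-squares multiplier for $Ax=b$, and every complementarity product $-z_ic_i$ equals $\mu$.

A feasible point $x$ is a \emph{Fritz John point} of \eqref{prob} if there exists $(\tau,w,z)\ne0$ with
\begin{equation}\label{eq.FJ}
  P\big(\tau\nabla f(x)+\nabla h(x)w+\nabla c(x)z\big)=0,\qquad \tau\ge0,\quad z\ge0,\quad z\circ c(x)=0.
\end{equation}
It is a \emph{KKT point} if one can take $\tau=1$. We call $x\in\Dcal_{\le0}$ \emph{singular} if \eqref{eq.FJ} holds with $\tau=0$ for some $(w,z)\ne0$ such that, in case $h(x)\ne0$, the vector $w$ is a nonnegative multiple of $h(x)$. Otherwise we call $x$ \emph{regular}. A feasible point is regular exactly when it satisfies the MFCQ, of which this is the dual form \cite{MF}. An infeasible point is singular exactly when it is a Fritz John point for minimizing $\frac12\|h\|^2$ over $\Dcal_{\le0}$, that is, an infeasible stationary point.

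Near regular points, the residual controls the multiplier estimates.

\begin{lemma}\label{lem.regular}
Suppose that Assumption~\ref{ass.main} holds, and let $\Scal\subseteq\Dcal_{\le0}\cap\cl\Xcal$ be a compact set of regular points. Then there exist an open set $\Ucal\supseteq\Scal$ and $\Lambda\ge1$ such that
\begin{equation}\label{eq.reg}
  \|w(x,\mu)\|+\|z(x,\mu)\|_1\le\Lambda\big(1+\|r(x,\mu)\|\big)
\end{equation}
for all $x\in\Ucal\cap\Xcal\cap\Dcal_{<0}$ and $\mu\in(0,1]$.
\end{lemma}
\begin{proof}
Otherwise, for each $j\in\N$ there exist $x^j\in\Xcal\cap\Dcal_{<0}$ within distance $1/j$ of $\Scal$ and $\mu^j\in(0,1]$ whose multipliers and residual satisfy $N_j:=\|w^j\|+\|z^j\|_1>j(1+\|r^j\|)$. Along a subsequence, $x^j\to\bar x\in\Scal$ and $(w^j,z^j)/N_j\to(\bar w,\bar z)\ne0$ with $\bar z\ge0$. Dividing \eqref{eq.r} by $N_j$ and taking limits gives $P(\nabla h(\bar x)\bar w+\nabla c(\bar x)\bar z)=0$. Since $z^j_ic_i(x^j)/N_j=-\mu^j/N_j\to0$, we have $\bar z\circ c(\bar x)=0$. Each $w^j$ is a positive multiple of $h(x^j)$, so $\bar w$ is a nonnegative multiple of $h(\bar x)$ if $h(\bar x)\ne0$. Thus $\bar x$ is singular, a contradiction.
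\end{proof}

We say that \eqref{eq.reg} \emph{holds at iteration $k$} if it holds with $(x,\mu)=(x_k,\mu_k)$.

\section{Algorithm}\label{sec.algorithm}

Algorithm~\ref{alg} takes a normalized step along an estimate of $-r(x_k,\mu_k)$. A prescribed length $\ell_k$ is divided by a factor $\omega_k$ that grows with the inequality multipliers, and this alone keeps the iterates interior. The barrier update is equivalent to
\begin{equation}\label{eq.clock}
  \frac1{\mu_{k+1}}=\frac1{\mu_k}+\alpha_k.
\end{equation}
Thus, when the boundary forces short steps, the barrier parameter decreases slowly. No stationarity test is performed. The estimate $\bar g_k$ is left unspecified until \S\ref{sec.stochastic}.

\begin{algorithm}[ht]
\caption{Single-Loop Interior-Point Method with a Path-Length Barrier Update}\label{alg}
\begin{algorithmic}[1]
\Require $x_1\in\Dcal_{<0}$, the constant $L_c$, and $\mu_1$ and $\{\ell_k\}$ from Parameter Rule~\ref{par.main}
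\For{$k\in\N$}
  \State Set $w_k\gets w(x_k,\mu_k)$, $z_k\gets z(x_k,\mu_k)$, and $\omega_k\gets1+L_c\|z_k\|_1$
  \State Obtain an estimate $\bar g_k\in\Null(A)$ of $P\nabla f(x_k)$
  \State Set $q_k\gets\bar g_k+P(\nabla h(x_k)w_k+\nabla c(x_k)z_k)$
  \State Set $d_k\gets-q_k/\|q_k\|$ if $q_k\ne0$, and $d_k\gets0$ otherwise
  \State Set $\alpha_k\gets\ell_k/\omega_k$ and $x_{k+1}\gets x_k+\alpha_kd_k$
  \State Set $\mu_{k+1}\gets\mu_k/(1+\alpha_k\mu_k)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{parameter}\label{par.main}
Given $\nu\ge2$, $t\in(\frac1{\nu+1},\frac1\nu]$, and an integer $K\ge12^{\nu+1}$, set $\eps:=K^{-1/(\nu+1)}\le\frac1{12}$, choose $\mu_1\in[\eps,1]$, and for all $k\in\N$ set
\[
  \eps_k:=\eps\Big(1+\frac{k-1}K\Big)^{-t}\quad\text{and}\quad\ell_k:=\eps_k^\nu.
\]
\end{parameter}

The number $\eps_k$ is the accuracy that we will require of $\bar g_k$. The integer $K$ does not stop the algorithm. Our asymptotic results hold for every admissible $K$, and our complexity bounds describe the first $2K$ iterations of the same run.

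\begin{lemma}\label{lem.parameters}
Under Parameter Rule~\ref{par.main}, the following hold.
\begin{enumerate}
\item[(a)] $\sum_{k}\ell_k=\infty$ and $\sum_k\ell_k\eps_k\le\kappa_t:=1+(t(\nu+1)-1)^{-1}$.
\item[(b)] $\sum_{k\in[K]}\ell_k\ge1/(2\eps)$, and $\ell_k\ge1/(3\eps K)$ for all $k\in[2K]$.
\item[(c)] $\eps_{k-1}\le(1+\frac12\ell_k)\eps_k$ and $\ell_{k-1}\le2\ell_k$ for all $k\ge2$.
\item[(d)] $\ell_k\le2(\nu+1)(\eps_{k+1}^{-1}-\eps_k^{-1})$ for all $k\in\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_k:=1+(k-1)/K$, so $u_{k+1}\le2u_k$. Since $\eps^\nu=1/(\eps K)$ and $t\nu\le1$,
\begin{equation}\label{eq.ell}
  \ell_k=\frac{u_k^{-t\nu}}{\eps K}\ge\frac1{\eps Ku_k}=\frac1{\eps(K+k-1)}.
\end{equation}
This gives (b) and the first part of (a). The second part of (a) follows by comparing $\sum_k\ell_k\eps_k=K^{-1}\sum_ku_k^{-t(\nu+1)}$ with an integral. For (c), we have $\ell_{k-1}/\ell_k=(u_k/u_{k-1})^{t\nu}\le2$. Also, by $t\le\frac12$ and \eqref{eq.ell},
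\[
  \frac{\eps_{k-1}}{\eps_k}=\Big(1+\frac1{K+k-2}\Big)^t\le1+\frac1{K+k-1}\le1+\eps\ell_k.
\]
For (d), concavity of $u\mapsto u^t$ and the inequality $t-1\ge-t\nu$ give
\[
  \eps_{k+1}^{-1}-\eps_k^{-1}\ge\frac{t\,u_{k+1}^{t-1}}{\eps K}\ge\frac{t\,u_k^{t-1}}{2\eps K}\ge\frac t2\ell_k\ge\frac{\ell_k}{2(\nu+1)}.\qedhere
\]
\end{proof}

We can now show that the algorithm is well defined, whatever the estimates $\bar g_k$ may be.

\begin{lemma}\label{lem.interior}
Suppose that Assumption~\ref{ass.main} holds and Parameter Rule~\ref{par.main} is used. Then, for all $k\in\N$,
\begin{equation}\label{eq.ratio}
  \frac{\eps_k}{2(\nu+1)}\le\mu_k\le1\quad\text{and}\quad\frac{\ell_k}{\mu_k}\le6\eps_k\le\frac12.
\end{equation}
Moreover, every $x\in[x_k,x_{k+1}]$ satisfies $x\in\Dcal_{<0}$ and $z(x,\mu_k)\le2z_k$.
\end{lemma}
\begin{proof}
Suppose inductively that $x_1,\dots,x_k\in\Dcal_{<0}$. By \eqref{eq.clock}, the bound $\alpha_j\le\ell_j$, and Lemma~\ref{lem.parameters}(d),
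\[
  1\le\mu_k^{-1}\le\eps^{-1}+2(\nu+1)(\eps_k^{-1}-\eps^{-1})\le2(\nu+1)\eps_k^{-1}.
\]
Hence $\ell_k/\mu_k\le2(\nu+1)12^{2-\nu}\eps_k\le6\eps_k$, as $\nu\ge2$. For $x\in[x_k,x_{k+1}]$ we have $Ax=b$ because $d_k\in\Null(A)$. For each $i\in[m]$,
\[
  |c_i(x)-c_i(x_k)|\le L_c\alpha_k\le\frac{\ell_k}{[z_k]_i}=\frac{\ell_k}{\mu_k}|c_i(x_k)|\le\tfrac12|c_i(x_k)|.
\]
Thus $c_i(x)\le\frac12c_i(x_k)<0$, which completes the induction.
\end{proof}

\section{Analysis}\label{sec.analysis}

Throughout this section, Assumption~\ref{ass.main} holds and Parameter Rule~\ref{par.main} is used. We write
\[
  r_k:=r(x_k,\mu_k)\quad\text{and}\quad e_k:=\bar g_k-P\nabla f(x_k),\quad\text{so that}\quad q_k=r_k+e_k.
\]
We measure progress with the shifted function
\[
  \tilde\phi(x,\mu):=\big(f(x)-f_{\inf}\big)+\frac{\|h(x)\|^2}{2\mu}+\mu\sum_{i\in[m]}\log\frac{\kappa}{-c_i(x)},\qquad \Phi_k:=\tilde\phi(x_k,\mu_k).
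\]
All of its terms are nonnegative on $\Xcal\cap\Dcal_{<0}$, and $\nabla_x\tilde\phi=\nabla_x\phi$.

Our first lemma describes how the residual changes along a step. The part of the change that is of order $1/\mu_k$ comes from a positive semidefinite matrix.

\begin{lemma}\label{lem.structure}
For all $k\in\N$ and $\gamma\in[0,\alpha_k]$, one has $r(x_k+\gamma d_k,\mu_k)=r_k+\gamma Hd_k+v$ for some symmetric positive semidefinite matrix $H$ and some vector $v$ with
\[
  \|H\|\le3\kappa^2\omega_k^2/\mu_k\quad\text{and}\quad\|v\|\le2\kappa^2\gamma(\omega_k+\|w_k\|).
\]
\end{lemma}
\begin{proof}
Drop the index $k$ from $\mu,d,w,z,\omega$. Let $x':=x_k+\gamma d$, $w':=w(x',\mu)$, and $z':=z(x',\mu)$. Taylor expansion about $x'$ gives
\begin{align*}
  w'-w&=\mu^{-1}(h(x')-h(x_k))=\mu^{-1}\big(\gamma\nabla h(x')^Td+\rho_0\big),\\
  z_i'-z_i&=\mu^{-1}z_iz_i'(c_i(x')-c_i(x_k))=\mu^{-1}z_iz_i'\big(\gamma\nabla c_i(x')^Td+\rho_i\big),
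\end{align*}
where $\|\rho_0\|$ and each $|\rho_i|$ are at most $\frac12\kappa\gamma^2$. By \eqref{eq.r} and $Pd=d$, the claimed identity holds with
\begin{align*}
  H&:=\mu^{-1}P\Big(\nabla h(x')\nabla h(x')^T+\sum_{i}z_iz_i'\nabla c_i(x')\nabla c_i(x')^T\Big)P,\\
  v&:=P\big(\nabla f(x')-\nabla f(x_k)+(\nabla h(x')-\nabla h(x_k))w+(\nabla c(x')-\nabla c(x_k))z\big)\\
  &\qquad+\mu^{-1}P\Big(\nabla h(x')\rho_0+\sum_iz_iz_i'\rho_i\nabla c_i(x')\Big).
\end{align*}
Lemma~\ref{lem.interior} gives $0<z_i'\le2z_i$. Hence $H$ is positive semidefinite, $\|H\|\le(\kappa^2+2L_c^2\|z\|_1^2)/\mu\le3\kappa^2\omega^2/\mu$, and
\[
  \|v\|\le\kappa\gamma(1+\|w\|+\|z\|_1)+\frac{\kappa\gamma^2}{2\mu}\big(\kappa+2L_c\|z\|_1^2\big)\le\kappa\gamma(\omega+\|w\|)+\frac{3\kappa^2\gamma^2\omega^2}{2\mu}.
\]
Since $\gamma\omega\le\ell_k\le\mu/2$, the last term is at most $\frac34\kappa^2\gamma\omega$.
\end{proof}

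Next we prove two decrease inequalities. Their error terms do not depend on the size of the multipliers.

\begin{lemma}\label{lem.decrease}
Let $\Delta_k:=2\ell_k\|e_k\|+22\kappa^3\ell_k\eps_k$. Then, for all $k\in\N$,
\begin{align}
  \Phi_{k+1}&\le\Phi_k-\alpha_k\|r_k\|+\tfrac12\alpha_k\|h(x_k)\|^2+\Delta_k,\label{eq.A}\\
  \mu_{k+1}\Phi_{k+1}&\le\mu_k\Phi_k-\alpha_k\mu_k\|r_k\|+\mu_k\Delta_k.\label{eq.B}
\end{align}
\end{lemma}
\begin{proof}
Since $\|w_k\|\le\kappa/\mu_k$ and $\mu_k\le1\le\omega_k$, Lemma~\ref{lem.structure} gives $\|r(x_k+\gamma d_k,\mu_k)-r_k\|\le7\kappa^3\gamma\omega_k^2/\mu_k$. Also $r_k^Td_k=-\|q_k\|-e_k^Td_k\le-\|r_k\|+2\|e_k\|$, including when $q_k=0$. Integrating over $\gamma\in[0,\alpha_k]$ and using $d_k=Pd_k$, $\alpha_k\omega_k=\ell_k$, and \eqref{eq.ratio}, we obtain
\begin{equation}\label{eq.fixedmu}
  \tilde\phi(x_{k+1},\mu_k)\le\Phi_k+\alpha_kr_k^Td_k+\tfrac72\kappa^3\frac{\ell_k^2}{\mu_k}\le\Phi_k-\alpha_k\|r_k\|+2\ell_k\|e_k\|+21\kappa^3\ell_k\eps_k.
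\end{equation}
The function $\mu\mapsto\mu\tilde\phi(x_{k+1},\mu)$ is nondecreasing, so \eqref{eq.B} follows. By \eqref{eq.clock},
\[
  \Phi_{k+1}\le\tilde\phi(x_{k+1},\mu_k)+\tfrac12\alpha_k\|h(x_{k+1})\|^2\le\tilde\phi(x_{k+1},\mu_k)+\tfrac12\alpha_k\|h(x_k)\|^2+\kappa^2\alpha_k^2.
\]
Together with \eqref{eq.fixedmu} and $\alpha_k^2\le\ell_k\eps_k$, this proves \eqref{eq.A}.
\end{proof}

\subsection{Deterministic Setting}\label{sec.deterministic}

In this subsection we consider a single run whose errors satisfy the following assumption. It holds trivially for exact gradients. In \S\ref{sec.stochastic} we show that it holds almost surely for our stochastic estimates.

\begin{assumption}\label{ass.error}
One has $\sum_k\ell_k\|e_k\|<\infty$ and $\sup_k\|e_k\|^2/\eps_k<\infty$.
\end{assumption}

By Lemma~\ref{lem.parameters}(a), this assumption implies that $\bar\Delta:=\sum_k\Delta_k$ is finite. We first show that the method cannot stall at the boundary, and we bound $W:=\sum_k\alpha_k\|r_k\|$.

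\begin{lemma}\label{lem.sums}
Suppose that Assumption~\ref{ass.error} holds.
\begin{enumerate}
\item[(a)] One has $\sum_k\alpha_k=\infty$, $\mu_k\to0$, and $\sum_k\alpha_k\mu_k\|r_k\|<\infty$.
\item[(b)] If $h$ is absent, then $W\le\Phi_1+\bar\Delta$.
\item[(c)] If \eqref{eq.reg} holds with one constant $\Lambda\ge1$ at all iterations $k\ge k_0$, then $\{\Phi_k\}$ converges and
\[
  \sum_{k\ge k_0}\alpha_k\|r_k\|\le2(\Phi_{k_0}+\bar\Delta)+8\kappa^4\Lambda^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\sum_k\alpha_k<\infty$. By \eqref{eq.clock}, $\mu_k\ge\mu_\infty$ for some $\mu_\infty>0$. By \eqref{eq.A} and $\|h\|\le\kappa$, the number $\Phi_{\sup}:=\sup_k\Phi_k$ is finite. All terms of $\tilde\phi$ are nonnegative, so $-c_i(x_k)\ge\kappa\exp(-\Phi_{\sup}/\mu_\infty)$ for all $i$ and $k$. Hence $\{\omega_k\}$ is bounded, and $\sum_k\alpha_k=\sum_k\ell_k/\omega_k=\infty$, a contradiction. Thus $\sum_k\alpha_k=\infty$, and $\mu_k\to0$ by \eqref{eq.clock}. Summing \eqref{eq.B} completes (a), and summing \eqref{eq.A} gives (b).

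For (c), let $k\ge k_0$. We claim that
\[
  \|h(x_k)\|^2\le\|r_k\|+4\kappa^4\Lambda^2\mu_k^2.
\]
This is clear if $\|r_k\|\ge\kappa^2$. Otherwise, \eqref{eq.reg} gives $\|h(x_k)\|=\mu_k\|w_k\|\le2\kappa^2\Lambda\mu_k$, and the claim again holds. Hence \eqref{eq.A} yields
\[
  \Phi_{k+1}\le\Phi_k-\tfrac12\alpha_k\|r_k\|+2\kappa^4\Lambda^2\alpha_k\mu_k^2+\Delta_k.
\]
By \eqref{eq.clock}, $\alpha_k\mu_k^2=(1+\alpha_k\mu_k)(\mu_k-\mu_{k+1})\le2(\mu_k-\mu_{k+1})$, so $\sum_k\alpha_k\mu_k^2\le2$. Summation gives the bound. The nonnegative sequence $\{\Phi_k\}$ converges because its increases are summable.
\end{proof}

Since $\alpha_k$ bounds the distance moved, these sums carry information about every limit point.

\begin{lemma}\label{lem.subsequence}
Suppose that Assumption~\ref{ass.error} holds, and let $a_k\ge0$ satisfy $\sum_k\alpha_ka_k<\infty$. Then $\liminf_ka_k=0$, and every limit point of $\{x_k\}$ is the limit of a subsequence along which $a_k\to0$.
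\end{lemma}
\begin{proof}
The first claim follows from $\sum_k\alpha_k=\infty$. Fix $\delta>0$, and let $j(k)$ be the first index $j\ge k$ with $a_j\le\delta$. Then
\[
  \|x_{j(k)}-x_k\|\le\sum_{i=k}^{j(k)-1}\alpha_i\le\delta^{-1}\sum_{i\ge k}\alpha_ia_i\to0\quad\text{as }k\to\infty.
\]
So every limit point is the limit of a subsequence along which $a_k\le\delta$. A diagonal argument with $\delta\to0$ finishes the proof.
\end{proof}

We now turn to convergence of the whole sequence of residuals. The vector $r_k$ can change by an amount of order $\alpha_k/\mu_k$ in one step. The next lemma shows that its norm, when not already small, can \emph{increase} only by an amount of order $\alpha_k$.

\begin{lemma}\label{lem.growth}
Suppose that Assumption~\ref{ass.error} holds, and fix $\Lambda\ge1$ and $\delta\in(0,1]$. There exists $C_\delta$ such that, at every sufficiently large iteration $k$ at which \eqref{eq.reg} holds and $\|r_k\|\le2$,
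\begin{align}
  \|r_{k+1}\|&\le\|r_k\|+C_\delta\eps_k,\label{eq.crude}\\
  \|r_{k+1}\|&\le\|r_k\|+C_\delta\alpha_k\qquad\text{if, in addition, }\|r_k\|\ge\delta.\label{eq.sharp}
\end{align}
\end{lemma}
\begin{proof}
At such an iteration, $\|w_k\|\le3\Lambda$ and $\omega_k\le1+3L_c\Lambda$. By \eqref{eq.clock},
\begin{align*}
  w(x_{k+1},\mu_{k+1})-w(x_{k+1},\mu_k)&=\alpha_kh(x_{k+1}),\\
  z(x_{k+1},\mu_{k+1})-z(x_{k+1},\mu_k)&=-\alpha_k\mu_{k+1}z(x_{k+1},\mu_k).
\end{align*}
With Lemma~\ref{lem.interior}, this gives $\|r_{k+1}-r(x_{k+1},\mu_k)\|\le\alpha_k(\kappa^2+2\omega_k)$. Lemma~\ref{lem.structure} with $\gamma=\alpha_k$ now provides a constant $C$, depending only on $(\kappa,L_c,\Lambda)$, and a positive semidefinite $H$ with
\begin{equation}\label{eq.onestep}
  \|r_{k+1}\|\le\|r_k+\alpha_kHd_k\|+C\alpha_k\quad\text{and}\quad\|H\|\le C/\mu_k.
\end{equation}
Since $\alpha_k\le\alpha_k/\mu_k\le6\eps_k$, inequality \eqref{eq.crude} follows.

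Now suppose that $\|r_k\|\ge\delta$. By Assumption~\ref{ass.error} and \eqref{eq.ratio}, we have $e_k\to0$, and $\kappa_e:=\sup_k\|e_k\|^2/\mu_k$ is finite. For large $k$, therefore, $\|q_k\|\ge\delta/2$, and $s:=\alpha_k/\|q_k\|$ satisfies $s\|H\|\le12C\eps_k/\delta\le1$. Then $s\|Hq_k\|^2\le q_k^THq_k$. Using $r_k=q_k-e_k$ and $(q_k-e_k)^TH(q_k-e_k)\ge0$, we find
\begin{align*}
  \|r_k+\alpha_kHd_k\|^2&=\|r_k\|^2-2s\,r_k^THq_k+s^2\|Hq_k\|^2\\
  &\le\|r_k\|^2-s\,q_k^THq_k+2s\,e_k^THq_k\\
  &\le\|r_k\|^2+s\,e_k^THe_k\ \le\ \|r_k\|^2+2C\kappa_e\alpha_k/\delta.
\end{align*}
As $\|r_k\|\ge\delta$, it follows that $\|r_k+\alpha_kHd_k\|\le\|r_k\|+C\kappa_e\alpha_k/\delta^2$. With \eqref{eq.onestep}, this proves \eqref{eq.sharp}.
\end{proof}

\begin{lemma}\label{lem.limit}
Suppose that Assumption~\ref{ass.error} holds and $W<\infty$. Let $\Kcal\subseteq\N$ be infinite. Suppose that, for some $\varrho>0$ and $\Lambda\ge1$, condition \eqref{eq.reg} holds at every sufficiently large iteration $i$ such that $x_i$ is within distance $\varrho$ of $\{x_k:k\in\Kcal\}$. Then $\{r_k\}_{k\in\Kcal}\to0$.
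\end{lemma}
\begin{proof}
Otherwise, there exists $\delta\in(0,1]$ such that $\|r_k\|\ge2\delta$ for infinitely many $k\in\Kcal$. For such $k$, let $j$ be the largest index below $k$ with $\|r_j\|\le\delta$. Since $\liminf_i\|r_i\|=0$ by Lemma~\ref{lem.subsequence}, this index exists for large $k$ and tends to infinity with $k$. Moreover,
\[
  \sum_{i=j}^{k-1}\alpha_i\le\eta_j:=\ell_j+\delta^{-1}\sum_{i>j}\alpha_i\|r_i\|,\quad\text{and}\quad\eta_j\to0\ \text{ as }j\to\infty.
\]
For large $k$, the points $x_j,\dots,x_k$ are thus within distance $\varrho$ of $x_k$, so \eqref{eq.reg} holds at these iterations. Let $k'$ be the first index in $(j,k]$ with $\|r_{k'}\|\ge2\delta$. Then $\delta<\|r_i\|<2\delta\le2$ for $j<i<k'$. Applying \eqref{eq.crude} at iteration $j$ and \eqref{eq.sharp} at iterations $j+1,\dots,k'-1$ gives
\[
  2\delta\le\|r_{k'}\|\le\delta+C_\delta(\eps_j+\eta_j).
\]
This is false for large $k$.
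\end{proof}

We can now state the asymptotic guarantee for a single run.

\begin{theorem}\label{th.deterministic}
Suppose that Assumptions~\ref{ass.main} and~\ref{ass.error} hold and Parameter Rule~\ref{par.main} is used. Then $\{x_k\}\subset\Dcal_{<0}$, $\mu_k\to0$, and the following hold.
\begin{enumerate}
\item[(a)] Suppose that $h$ is absent. Then $\liminf_k\|r_k\|=0$. Every limit point $\bar x$ of $\{x_k\}$ is the limit of a subsequence along which $r_k\to0$, and is a Fritz John point. If the MFCQ holds at $\bar x$, then $\bar x$ is a KKT point and $r_k\to0$ along every subsequence that converges to $\bar x$.
\item[(b)] In general, every limit point is either feasible or an infeasible stationary point.
\item[(c)] Suppose that \eqref{eq.reg} holds with one constant $\Lambda\ge1$ at all sufficiently large iterations. This is the case if $\{x_k\}$ is bounded and all of its limit points are regular. Then $r_k\to0$, the sequence $\{(w_k,z_k)\}$ is bounded, $\|h(x_k)\|=O(\mu_k)$, the sequence $\{f(x_k)\}$ converges, and every limit point is a KKT point.
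\end{enumerate}
\end{theorem}
\begin{proof}
The first two claims are in Lemmas~\ref{lem.interior} and~\ref{lem.sums}(a). All limit points lie in $\Dcal_{\le0}\cap\cl\Xcal$.

(a) Lemma~\ref{lem.sums}(b) and Lemma~\ref{lem.subsequence} with $a_k=\|r_k\|$ give the limit inferior and the subsequence. Refine the subsequence so that $(1,z_k)/\omega_k$ converges to some $(\tau,\bar z)\ge0$. Then $\tau+L_c\|\bar z\|_1=1$. Dividing \eqref{eq.r} and the equations $[z_k]_ic_i(x_k)=-\mu_k$ by $\omega_k$ and taking limits gives \eqref{eq.FJ}. If $\bar x$ is regular, then $\tau>0$, so $\bar x$ is a KKT point. In that case, Lemma~\ref{lem.regular} with $\Scal=\{\bar x\}$ shows that Lemma~\ref{lem.limit} applies to a tail of any subsequence converging to $\bar x$.

(b) Let $\bar x$ be a regular limit point. By Lemma~\ref{lem.sums}(a) and Lemma~\ref{lem.subsequence} with $a_k=\mu_k\|r_k\|$, some subsequence has $x_k\to\bar x$ and $\mu_k\|r_k\|\to0$. Along it, Lemma~\ref{lem.regular} gives $\|h(x_k)\|\le\Lambda(\mu_k+\mu_k\|r_k\|)\to0$. Hence $\bar x$ is feasible. Thus any infeasible limit point is singular.

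(c) If $\{x_k\}$ is bounded, then its set of limit points is compact and the distance from $x_k$ to this set vanishes. So the sufficient condition follows from Lemma~\ref{lem.regular}. Under the hypothesis, Lemma~\ref{lem.sums}(c) gives $W<\infty$, and Lemma~\ref{lem.limit} with $\Kcal=\N$ gives $r_k\to0$. By \eqref{eq.reg}, the multipliers are bounded, so $h(x_k)=\mu_kw_k=O(\mu_k)$. Taking limits in \eqref{eq.r} along subsequences shows that every limit point is a KKT point. Finally,
\[
  0\le\Phi_k-(f(x_k)-f_{\inf})=\tfrac12\mu_k\|w_k\|^2+\mu_k\sum_{i\in[m]}\log\big(\kappa[z_k]_i/\mu_k\big),
\]
and the right-hand side vanishes because the multipliers are bounded. Since $\{\Phi_k\}$ converges, so does $\{f(x_k)\}$.
\end{proof}

The subsequences in part (a) show that every limit point satisfies the approximate KKT condition of \cite{AHM}, which implies the Fritz John condition.

For our complexity bounds, we define
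\[
  S_{\rm FJ}:=\frac1K\sum_{k=K+1}^{2K}\frac{\|r_k\|}{\omega_k}\quad\text{and}\quad S_{\rm KKT}:=\frac1K\sum_{k=K+1}^{2K}\min\{1,\chi_k\},\quad\text{where}\quad\chi_k:=\max\{\|r_k\|,\|h(x_k)\|,\mu_k\}.
\]
When $h$ is absent, $\|r_k\|/\omega_k$ is the residual in the first equation of \eqref{eq.FJ} for the multipliers $(\tau,z)=(1,z_k)/\omega_k$, which are normalized by $\tau+L_c\|z\|_1=1$. The number $\chi_k$ is the unscaled KKT error; it covers stationarity, feasibility, and complementarity.

\begin{theorem}\label{th.rate}
Suppose that Assumptions~\ref{ass.main} and~\ref{ass.error} hold and Parameter Rule~\ref{par.main} is used.
\begin{enumerate}
\item[(a)] If $h$ is absent and $\mu_1=\eps$, then all complementarity products are at most $\eps$, and $S_{\rm FJ}\le3(\Phi_1+\bar\Delta)\eps$.
\item[(b)] If \eqref{eq.reg} holds with one constant $\Lambda\ge1$ at all iterations, then $S_{\rm KKT}\le180L_c\kappa^4\Lambda^4(1+\Phi_1+\bar\Delta)\eps$.
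\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.parameters}(b), $1/\omega_k=\alpha_k/\ell_k\le3\eps K\alpha_k$ for $k\in[2K]$. Hence $S_{\rm FJ}\le3W\eps$ in all cases. With Lemma~\ref{lem.sums}(b) and $\mu_k\le\mu_1$, this proves (a).

For (b), condition \eqref{eq.reg} gives $\omega_k\le2L_c\Lambda(1+\|r_k\|)$, so
\[
  \min\{1,\|r_k\|\}\le\frac{2\|r_k\|}{1+\|r_k\|}\le4L_c\Lambda\frac{\|r_k\|}{\omega_k}.
\]
Let $T:=\sum_{j\in[K]}\alpha_j$. For $k>K$, \eqref{eq.clock} gives $1/\mu_k\ge1+T$. Thus, by Lemma~\ref{lem.parameters}(b),
\[
  \frac1{2\eps}\le\sum_{j\in[K]}\alpha_j\omega_j\le2L_c\Lambda(T+W)\le\frac{2L_c\Lambda(1+W)}{\mu_k},
\]
that is, $\mu_k\le4L_c\Lambda(1+W)\eps$. If $\|r_k\|\le1$, then $\|h(x_k)\|\le2\Lambda\mu_k$ by \eqref{eq.reg}. In all cases, therefore, $\min\{1,\chi_k\}\le\min\{1,\|r_k\|\}+2\Lambda\mu_k$. Averaging gives
\[
  S_{\rm KKT}\le12L_c\Lambda W\eps+8L_c\Lambda^2(1+W)\eps\le20L_c\Lambda^2(1+W)\eps.
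\]
Finally, Lemma~\ref{lem.sums}(c) with $k_0=1$ gives $1+W\le9\kappa^4\Lambda^2(1+\Phi_1+\bar\Delta)$.
\end{proof}

\subsection{Stochastic Setting}\label{sec.stochastic}

We now construct $\bar g_k$ from stochastic gradients. Let $\{\Gcal_k\}$ be the filtration in which $\Gcal_k$ is generated by the samples drawn before iteration $k$. The quantities in Algorithm~\ref{alg} are now random, and we keep the same symbols for them. The point $x_k$ is $\Gcal_k$-measurable. In iteration $k$ the algorithm observes one estimate $G_k$ of $\nabla f(x_k)$.

\begin{assumption}\label{ass.noise}
There exist $p\in(1,2]$ and $\sigma\ge0$ such that, for all $k\in\N$,
\[
  \E[G_k\mid\Gcal_k]=\nabla f(x_k)\quad\text{and}\quad\E[\|P(G_k-\nabla f(x_k))\|^p\mid\Gcal_k]\le\sigma^p.
\]
\end{assumption}

The next assumption is needed only for the variance-reduced variant. It models evaluating the gradient of the same sample at two consecutive iterates. We set $x_0:=x_1$ and $G_1^-:=G_1$.

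\begin{assumption}\label{ass.vr}
There exists $L\ge0$ such that, in each iteration $k\ge2$, the algorithm also observes $G_k^-$ with
\[
  \E[G_k^-\mid\Gcal_k]=\nabla f(x_{k-1})\quad\text{and}\quad\E[\|P(G_k-G_k^-)\|^p\mid\Gcal_k]\le L^p\|x_k-x_{k-1}\|^p.
\]
\end{assumption}

\begin{parameter}\label{par.stochastic}
Use Parameter Rule~\ref{par.main} with $\beta_k:=\eps_k^{p/(p-1)}$, $R_k:=\eps_k^{-1/(p-1)}$, and one of the following:
\begin{align*}
  \text{\rm(M)}&\quad\nu:=\frac{2p-1}{p-1},\quad V_k:=PG_k;\\
  \text{\rm(VR)}&\quad\nu:=\frac p{p-1},\quad V_k:=PG_k+\frac{1-\beta_k}{\beta_k}P(G_k-G_k^-).
\end{align*}
Set $\bar g_0:=0$ and $\bar g_k:=(1-\beta_k)\bar g_{k-1}+\beta_k\hat V_k$, where $\hat V_k:=V_k/\max\{1,\|V_k\|/R_k\}$.
\end{parameter}

Whenever (VR) is used, Assumption~\ref{ass.vr} is in force. For (M) we set $L:=0$. Note that $\ell_k=\beta_k\eps_k$ for (M) and $\ell_k=\beta_k$ for (VR).

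We use the following Bernstein form of an inequality of Pinelis \cite[Theorem~3.4]{Pinelis}. If $Y_1,\dots,Y_k$ are martingale differences in a Euclidean space with $\|Y_j\|\le a$ and $\sum_j\E[\|Y_j\|^2\mid\Gcal_j]\le v$ almost surely, for constants $a$ and $v$, then
\begin{equation}\label{eq.pinelis}
  \Prob\Big[\Big\|\sum_{j}Y_j\Big\|\ge u\Big]\le2\exp\Big(-\frac{u^2}{2v+2au/3}\Big)\quad\text{for all }u>0.
\end{equation}

\begin{lemma}\label{lem.tracking}
Suppose that Assumption~\ref{ass.noise} holds and Parameter Rule~\ref{par.stochastic} is used. Let $M:=\kappa+\sigma+2L$. Then Assumption~\ref{ass.error} holds almost surely, and there is a random variable $Z\ge0$ with $\E[e^Z]\le2$ such that
\[
  \bar\Delta\le2\kappa+\kappa_t\big(14M^p+22\kappa^3+36Z\big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.parameters}(c), $\|x_k-x_{k-1}\|\le2\ell_k$. Hence Minkowski's inequality gives $\E[\|V_k\|^p\mid\Gcal_k]\le M^p$ in both variants. Let $\xi_k:=\hat V_k-\E[\hat V_k\mid\Gcal_k]$. Since $R_k^{1-p}=\eps_k$, $\beta_kR_k=\eps_k$, and $R_k^{-p}=\beta_k$, we have
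\begin{equation}\label{eq.clip}
\begin{aligned}
  \|\E[\hat V_k-V_k\mid\Gcal_k]\|&\le M^pR_k^{1-p}=M^p\eps_k,\\
  \|\beta_k\xi_k\|&\le2\beta_kR_k=2\eps_k,\\
  \E[\|\beta_k\xi_k\|^2\mid\Gcal_k]&\le\beta_k^2R_k^{2-p}M^p=M^p\beta_k\eps_k^2.
\end{aligned}
\end{equation}
With $e_0:=-P\nabla f(x_1)$, the recursion for $\bar g_k$ reads $e_k=(1-\beta_k)e_{k-1}+\beta_k(\xi_k+\zeta_k)$, where
\[
  \zeta_k:=\E[\hat V_k\mid\Gcal_k]-P\nabla f(x_k)-\frac{1-\beta_k}{\beta_k}P\big(\nabla f(x_k)-\nabla f(x_{k-1})\big).
\]
For (VR), $\zeta_k=\E[\hat V_k-V_k\mid\Gcal_k]$. For (M), $\zeta_k$ differs from this vector by its last term, whose norm is at most $2\kappa\ell_k/\beta_k=2\kappa\eps_k$. Since $\kappa\le M^p$, both variants have $\|\zeta_k\|\le3M^p\eps_k$.

Let $\pi_{j,k}:=\prod_{i=j+1}^k(1-\beta_i)$ and $\tilde\pi_{j,k}:=\prod_{i=j+1}^k(1-\frac12\beta_i)$. Then
\[
  e_k=\pi_{0,k}e_0+\sum_{j\in[k]}\pi_{j,k}\beta_j\zeta_j+N_k,\quad\text{where}\quad N_k:=\sum_{j\in[k]}\pi_{j,k}\beta_j\xi_j.
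\]
Lemma~\ref{lem.parameters}(c) and $\ell_i\le\beta_i$ give $(1-\beta_i)\eps_{i-1}\le(1-\frac12\beta_i)\eps_i$ for $i\ge2$. Therefore
\begin{equation}\label{eq.weights}
  \pi_{j,k}\eps_j\le\tilde\pi_{j,k}\eps_k\ \text{ for }j\in[k],\quad\text{and}\quad\sum_{j\in[k]}\beta_j\tilde\pi_{j,k}=2(1-\tilde\pi_{0,k})\le2.
\end{equation}
So the sum involving $\zeta_j$ has norm at most $6M^p\eps_k$. The weights $\pi_{j,k}\beta_j$ are deterministic, and by \eqref{eq.clip} and \eqref{eq.weights}, inequality \eqref{eq.pinelis} applies to $N_k$ with $a=2\eps_k$ and $v=2M^p\eps_k^2$. For $u\ge M^p$ it gives
\[
  \Prob[\|N_k\|\ge u\eps_k]\le2\exp\Big(-\frac{u^2}{4M^p+4u/3}\Big)\le2e^{-u/6}.
\]
Thus $Z_k:=\frac1{18}\max\{0,\|N_k\|/\eps_k-M^p\}$ satisfies $\Prob[Z_k>u]\le2e^{-3u}$ for all $u\ge0$. Consequently, $\E[e^{Z_k}]\le1+\int_0^\infty2e^{-2u}\,du=2$, and
\begin{equation}\label{eq.error}
  \|e_k\|\le\kappa\pi_{0,k}+(7M^p+18Z_k)\eps_k.
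\end{equation}

By the Borel--Cantelli lemma, almost surely $Z_k\le\log k$ for all large $k$. Also, $\pi_{0,k}\le\pi_{1,k}\le\eps_k/\eps$ by \eqref{eq.weights}. Hence $\|e_k\|=O(\eps_k\log k)$ almost surely. Since $\eps_k$ decays polynomially, $\|e_k\|^2/\eps_k\to0$ almost surely.

Finally, let $Z:=\kappa_t^{-1}\sum_k\ell_k\eps_kZ_k$. The weights in this sum total at most one, so convexity gives $\E[e^Z]\le2$. In particular, $Z$ is finite almost surely. Since $\sum_k\ell_k\pi_{0,k}\le\sum_k\beta_k\pi_{0,k-1}\le1$, inequality \eqref{eq.error} yields
\[
  \sum_k\ell_k\|e_k\|\le\kappa+\kappa_t(7M^p+18Z).
\]
This completes the verification of Assumption~\ref{ass.error} and gives the bound on $\bar\Delta$.
\end{proof}

Our main theorem follows.

\begin{theorem}\label{th.main}
Suppose that Assumptions~\ref{ass.main} and~\ref{ass.noise} hold and Algorithm~\ref{alg} is run with Parameter Rule~\ref{par.stochastic}, with Assumption~\ref{ass.vr} holding in the case of {\rm(VR)}. Then all iterates lie in $\Dcal_{<0}$ and, almost surely, all conclusions of Theorem~\ref{th.deterministic} hold. In particular:
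\begin{enumerate}
\item[(a)] If $h$ is absent, then almost surely
\[
  \liminf_{k\to\infty}\|P\nabla_x\phi(x_k,\mu_k)\|=0,
\]
every limit point of $\{x_k\}$ is a Fritz John point, and every limit point satisfying the MFCQ is a KKT point.
\item[(b)] With or without $h$, for almost every run in which $\{x_k\}$ is bounded and has only regular limit points (more generally, in which \eqref{eq.reg} eventually holds with some fixed $\Lambda$),
\[
  \lim_{k\to\infty}\|P\nabla_x\phi(x_k,\mu_k)\|=0,\qquad\lim_{k\to\infty}\|h(x_k)\|=0,
\]
and every limit point is a KKT point.
\end{enumerate}
Furthermore, consider either of the following cases:
\begin{enumerate}
\item[(c)] $h$ is absent, $\mu_1=\eps$, and $S:=S_{\rm FJ}$;
\item[(d)] $\mu_1=1$, condition \eqref{eq.reg} holds with one constant $\Lambda\ge1$ at all iterations of all runs, and $S:=S_{\rm KKT}$.
\end{enumerate}
Then, for all $\delta\in(0,1)$,
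\begin{equation}\label{eq.complexity}
  \E[S]\le C\eps\quad\text{and}\quad\Prob\big[S>C(1+\log(1/\delta))\eps\big]\le\delta,
\end{equation}
where $\eps=K^{-(p-1)/(3p-2)}$ for {\rm(M)} and $\eps=K^{-(p-1)/(2p-1)}$ for {\rm(VR)}. The constant $C$ depends only on $p$, $t$, $\sigma$, $\kappa$, $L$, and $\tilde\phi(x_1,1)$, and in case {\rm(d)} also on $L_c$ and $\Lambda$.
\end{theorem}
\begin{proof}
Interiority is Lemma~\ref{lem.interior}. By Lemma~\ref{lem.tracking}, Assumption~\ref{ass.error} holds for almost every run, and Theorem~\ref{th.deterministic} applies to each such run. This proves (a) and (b).

In cases (c) and (d) we have $\Phi_1\le\tilde\phi(x_1,1)$. Theorem~\ref{th.rate} and Lemma~\ref{lem.tracking} thus give $S\le C'(1+Z)\eps$ almost surely, where $C'$ depends only on the listed constants. Since $\E[e^Z]\le2$, we have $\E[Z]\le\log2$ and $\Prob[Z>\log(2/\delta)]\le\delta$. Hence \eqref{eq.complexity} holds with $C=2C'$. The formulas for $\eps$ follow from $\eps=K^{-1/(\nu+1)}$.
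\end{proof}

To read \eqref{eq.complexity} as a sample complexity, run $2K$ iterations and return an iterate whose index is uniform on $\{K+1,\dots,2K\}$. This uses $2K$ samples. In case (c), the returned point is strictly feasible, its complementarity products are at most $\eps$, and its expected Fritz John residual is at most $C\eps$. In case (d), Markov's inequality shows that its KKT error is at most $C\eps/\delta$ with probability at least $1-\delta$, whenever $C\eps<\delta$. When there are no constraints, $\|r_k\|/\omega_k=\|\nabla f(x_k)\|$, which is the quantity in the lower bounds cited in \S\ref{sec.intro}.

\section{Discussion of Condition~\eqref{eq.reg}}\label{sec.discussion}

Parts (a) and (c) of Theorem~\ref{th.main} do not assume \eqref{eq.reg}, and the algorithm never uses $\Lambda$. In this section we explain when the condition holds and what can happen when it fails.

First, let $h$ be absent and consider the assumption in \cite[\S3]{CJW}. Among other things, it requires, for fixed $\eta,\underline\eta>0$, that the direction $d\in\Null(A)$ computed at $(x,\mu)$ satisfy
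\begin{equation}\label{eq.theirs}
  \nabla c_i(x)^Td\le-\tfrac12\underline\eta\|d\|\quad\text{for all }i\in\mathcal A:=\{i:c_i(x)>-\eta\mu\}.
\end{equation}
The mere existence of a unit vector $d\in\Null(A)$ satisfying \eqref{eq.theirs} implies \eqref{eq.reg} at $(x,\mu)$. To see this, note that $z_i\le1/\eta$ for $i\notin\mathcal A$, so
\[
  -\|r\|\le r^Td\le\kappa+\frac{mL_c}\eta-\tfrac12\underline\eta\sum_{i\in\mathcal A}z_i,\quad\text{whence}\quad\|z\|_1\le\frac m\eta+\frac2{\underline\eta}\Big(\|r\|+\kappa+\frac{mL_c}\eta\Big).
\]
Thus, if such vectors exist along the iterates of Algorithm~\ref{alg}, Theorem~\ref{th.main} gives both the full limit and the KKT complexity bound. They need not be descent directions, and they need not be computed.

Second, by Lemma~\ref{lem.regular}, the requirement on \eqref{eq.reg} in case (d) holds whenever $\Dcal_{\le0}\subseteq\Xcal$ is compact and all of its points are regular. This covers every problem without $h$ that has convex $c_i$ and a compact feasible set, since $x_1-x$ is then a Mangasarian--Fromovitz direction at each feasible $x$. If, in addition, the KKT points are isolated, then $\{x_k\}$ itself converges almost surely. Indeed, a bounded sequence with vanishing steps has a connected set of limit points.

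Third, suppose that an inequality $g(x)\le0$ is not strictly satisfied at the available starting point. Introduce a slack variable $s$, append $g(x)+s$ to $h$ and $-s$ to $c$, and start from any $s>0$. Provided that Assumption~\ref{ass.main} holds for the reformulated problem, Theorem~\ref{th.main} applies without a preliminary search for a feasible point. For bounded iterates, almost surely either all limit points are KKT points, or some limit point is an infeasible stationary point or a feasible point at which the MFCQ fails.

Finally, the Fritz John conclusion cannot be replaced by a KKT conclusion in general. The following problem has a cusp like the one for which the direction assumption could not be verified in \cite[\S5]{CJW}.

\begin{example}
With subscripts denoting components, minimize $x_2$ subject to $-x_1\le0$, $x_1-x_2^3\le0$, and $x_2-1\le0$. The feasible set is compact and contains strictly feasible points. The first equation of \eqref{eq.FJ} reads $z_1=z_2$ and $\tau+z_3=3x_2^2z_2$. Nonzero multipliers must therefore have $z_1=z_2>0$, which forces $x=0$ and $\tau=0$. So the minimizer $x=0$ is the only Fritz John point, and there is no KKT point. By Theorem~\ref{th.main}(a), the iterates nevertheless converge to the minimizer almost surely, and \eqref{eq.old} holds.
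\end{example}

\section{Conclusion}\label{sec.conclusion}

We have shown that a single-loop interior-point method with one sample per iteration needs neither bounded noise nor an assumption on its search directions. With affine equality and nonlinear inequality constraints, all of its limit points are almost surely Fritz John points, and its sample complexity has the order that is optimal for unconstrained problems. Under regularity, the whole sequence of KKT residuals vanishes, including with nonlinear equality constraints and infeasible starting points.

Some questions remain open. Lemma~\ref{lem.growth} relies on a fixed inner product, and we do not know whether the full limit persists with scaling matrices that change arbitrarily between iterations. With nonlinear equality constraints, we do not know whether a regular limit point must be a KKT point when other limit points are singular. The practical performance of the method also remains to be studied.

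\end{document}
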